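\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Simpler Erasure Correction for Noisy Radio Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a noisy radio network, each reception is erased with constant probability. Censor-Hillel, Haeupler, Hershkowitz and Zuzic proved that such a network, with $n$ nodes and maximum degree $\Delta$, can simulate any non-adaptive faultless protocol with multiplicative overhead $O(\log^3\Delta\,\log\log n\,\log\log\log n)$.

We give a short, self-contained proof of this theorem. Besides the standard Decay routine, it needs one two-case invariant and one recurrence, and it uses no concentration inequality. It also saves at least a factor of $\log\Delta$. The same recurrence lowers the overhead for general protocols from $O(\Delta\log^2\Delta)$ to $O(\Delta\log\Delta)$.
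\end{abstract}

\section{Introduction}
The radio network model~\cite{CK85} describes wireless communication in which collisions are the only obstacle. Its noisy variant~\cite{CHHZ17} also loses messages at random. Repeating each round $O(\log n)$ times protects a protocol against these losses, but it makes the whole network wait for its unluckiest node.

Censor-Hillel, Haeupler, Hershkowitz and Zuzic~\cite{CHHZ19} showed how to wait only locally. Each node tracks how far it has got in the protocol, and it replays the round that its most delayed neighbor needs. Their main theorem says that this simulates non-adaptive protocols with overhead $\mathrm{poly}(\log\Delta,\log\log n)$. Any proof along these lines faces two challenges.

\begin{enumerate}
\item Delays spread from node to node, and one must show that they do not pile up. In~\cite{CHHZ19} this is done by enumerating ``blaming chains'' and bounding each chain with two tail inequalities proved for the purpose.
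\item Nodes must learn which round to replay. In~\cite{CHHZ19} they throttle their progress and run a distributed binary search. Nearby nodes can end up searching different intervals, and an induction on three simultaneous properties controls the resulting interference.
\end{enumerate}

\subsection{Our Contributions}
We keep the strategy of~\cite{CHHZ19} and meet both challenges more directly.

\begin{enumerate}
\item \textbf{Delays.} We bound the probability that a node is behind by induction on time. This replaces the chains and both tail inequalities, and it requires no independence between nodes. (Section~\ref{sec:delay})
\item \textbf{Non-Adaptive Protocols.} We simulate in fixed blocks, so there is no throttle. Nodes agree on a round by reading out the binary digits of their own counters, so there are no search intervals to compare. This gives the main theorem of~\cite{CHHZ19} under the same assumptions and with a better bound. (Section~\ref{sec:main})
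\item \textbf{General Protocols.} As a by-product, we improve the bound of~\cite{CHHZ19} for arbitrary protocols. The main proof does not depend on this part. (Section~\ref{sec:general})
\end{enumerate}

\section{Related Work}
We summarize the work on which our proof draws.

\subsection{Robust Communication}
The closest work is~\cite{CHHZ19}, which to our knowledge contains the only earlier proof of the main theorem. We take from it virtual rounds, the rule of helping the most delayed node, the idea of silencing competitors two hops away, and token exchange. Our blocks are an algorithmic version of the chunks used in its analysis. We do not use any of its lemmas, and we do not revisit its lower bounds or its warmup model with a progress oracle.

For networks without collisions, Rajagopalan and Schulman~\cite{RS94} obtained overhead logarithmic in the degree by charging delay to errors along a path in space and time. Our recurrence can be read as a compressed form of such path counting. Efremenko, Kol and Saxena~\cite{EKS19} constructed a multi-hop radio network on which resilience to stochastic noise costs a factor $\Omega(\log n)$. In single-hop networks, erasures can be corrected with constant overhead~\cite{EKPS23}.

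\subsection{Radio Networks}
We use two classical tools. The first is the Decay routine of Bar-Yehuda, Goldreich and Itai~\cite{BGI92}, which lets a node detect that some neighbor is signaling. The second is \emph{binary countdown}, the bit-by-bit arbitration rule of Mok and Ward~\cite{MW79} that is familiar from the CAN bus. Wireless versions appear in~\cite{AT05,WUT05}, and Pereira, Andersson, Tovar and Rowe~\cite{PATR07} relay each bit over two hops, as we do. Binary countdown is normally used to choose a transmitter. We use it to tell a neighborhood the winning value, and we observe that in this form it does the job of the search in~\cite{CHHZ19}.

\subsection{Simulations}
Letting each node advance as soon as its surroundings permit goes back to Awerbuch's synchronizers~\cite{Awe85}. Those rely on acknowledgments from all neighbors, which would cost a factor $\Delta$ in a radio network.

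\section{Model and Assumptions}
We work in the model of~\cite{CHHZ19}.

\textbf{Radio Networks.} The network is an undirected graph $G=(V,E)$ on $n$ nodes with degrees at most $\Delta$, where we may assume $2\le\Delta<n$. In each synchronous round a node either listens or broadcasts $O(\log n)$ bits. A listener receives a message exactly when a single one of its neighbors broadcasts. It cannot tell a collision from silence.

We write $\Gamma(v)$ and $\Gamma^{(2)}(v)$ for the sets of nodes within distance $1$ and $2$ of $v$, including $v$, and $\Gamma(A)=\bigcup_{v\in A}\Gamma(v)$. Throughout,
\[
D:=\Delta^2+1,\qquad\text{so that}\qquad |\Gamma^{(2)}(v)|\le D .
\]

\textbf{Noisy Radio Networks.} Each node suffers a fault in each round independently with constant probability $p<1$, and then hears only silence. Nodes know $n$, $\Delta$ and $p$ and have private coins. They need not know the graph.

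\textbf{Protocols.} A protocol $P$ of length $T\le\mathrm{poly}(n)$ determines the action of a node in each round from its private input and the messages it received earlier. We fix the inputs, including any random strings used by $P$. A ``round of $P$'' then always refers to the resulting faultless execution.

\textbf{Simulating a Protocol in the Noisy Setting.} A simulation succeeds if at its end every node knows what it receives in each round of $P$. ``With high probability'' (w.h.p.) means with probability at least $1-n^{-c}$, for any constant $c\ge1$ fixed in advance. Hidden constants may depend on $c$ and $p$, and logarithms in asymptotic bounds are taken to be at least $1$.

\section{Techniques Overview and Our Formal Results}
Every node $v$ keeps a counter $t_v$, its \textbf{virtual round}, which is the first round whose outcome it does not yet know. We call $v$ \textbf{most delayed} if $t_v\le t_u$ for all $u\in\Gamma^{(2)}(v)$. Our simulations run in \emph{steps}, and each step is likely to advance any given most delayed node.

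\begin{theorem}\label{thm:main}
Every non-adaptive protocol of length $T$ can be simulated in the noisy radio network model w.h.p.\ in
\[
O\big((T\log\Delta+\log n)\,(\log\Delta+\log\log\log n)\,\log\log n\big)
\]
rounds. In particular, $O((T+\log n)\log^3\Delta\,\log\log n\,\log\log\log n)$ rounds suffice, which is the bound of~\cite[Theorem~2]{CHHZ19}.
\end{theorem}

\paragraph{Recurrence Intuition:} If a node is behind after a step, then either a nearby node was even further behind before the step, or the node was most delayed and unlucky. These two alternatives give the two terms of a recurrence.

\paragraph{Countdown Intuition:} Within a block of $O(\log n)$ rounds, counters have only $O(\log\log n)$ bits. Nodes announce these bits from the top down, signaling for $0$ and keeping quiet for $1$. A quiet node withdraws if there is a signal within two hops. A most delayed node never withdraws, and any nearby rival withdraws at the first bit where the two differ, before it has said anything misleading. So the neighbors of a most delayed node hear exactly its counter.

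\begin{theorem}\label{thm:general}
Every protocol of length $T$ can be simulated in the noisy radio network model w.h.p.\ in $O((T\log\Delta+\log n)\Delta)$ rounds.
\end{theorem}

\section{Efficient Simulations for Noisy Radio Networks}
We first analyze delays in the abstract and then supply the steps.

\subsection{Warmup: A Recurrence for Delays}\label{sec:delay}

\begin{lemma}\label{lem:delay}
Let $t_v(s)\in\{0,\dots,Q\}$ be the counter of $v$ after $s$ steps of a random process in which counters never decrease. Suppose that, conditioned on any past, each most delayed node $v$ with $t_v<Q$ increases its counter in the next step with probability at least $1-\frac1{2D}$. Then for all $v$, all $s\ge0$ and all $x\in\{0,\dots,Q\}$,
\[
\Pr[t_v(s)<x]\le D^{3x-s}.
\]
\end{lemma}

\begin{proof}
We use induction on $s$. The claim is trivial if $s=0$ or $x=0$. Let $x\ge1$ and suppose $t_v(s+1)<x$. Then either some $u\in\Gamma^{(2)}(v)$ has $t_u(s)<x-1$, or else $t_v(s)=x-1$ and $v$ was most delayed but did not advance. Hence
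\[
\Pr[t_v(s+1)<x]\;\le\; D\cdot D^{3(x-1)-s}+\frac1{2D}\cdot D^{3x-s}
\;=\;\Big(\frac1D+\frac12\Big)D^{3x-s-1}\;\le\; D^{3x-(s+1)}.\qedhere
\]
\end{proof}

\subsection{Simulation for Non-Adaptive Protocols}\label{sec:main}

\begin{definition}[Non-Adaptive Protocol~\cite{CHHZ19}]
A protocol is non-adaptive if each node $v$ is given in advance the set $M_v$ of rounds in which it receives a message.
\end{definition}

Let $b$ be the least positive integer for which $Q:=2^b-1$ satisfies $D^Q\ge Tn^{c+1}$. Then $Q=O(\log n/\log\Delta)$ and $b=O(\log\log n)$. Set
\[
\delta:=\frac1{2D^2(2b+1)}.
\]

Cut $P$ into blocks of $Q$ rounds, padding the last block with silent rounds. We simulate the blocks in order. A node that does not complete a block stays silent from then on.

Number the rounds of the current block $0,\dots,Q-1$. Let $t_v$ be the first of these rounds that belongs to $M_v$ and for which $v$ has not yet recorded a message. If there is none, then $t_v=Q$ and $v$ has \emph{completed} the block. Thus $t_v$ is a $b$-bit number, and $v$ can compute its action in every round $t\le t_v$ of the block.

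All communication uses one routine, $\textsc{Decay}(A)$, in which the nodes of a set $A$ send and all other nodes listen. It returns the set $A'$ consisting of $A$ and all nodes that received something, so
\[
A\subseteq A'\subseteq\Gamma(A)\quad\text{always holds.}
\]
The call \textbf{misses} $w$ if $w\in\Gamma(A)\setminus A'$. We describe our routines in terms of sets, but a node only ever needs to know whether it belongs to a set itself.

The main routine chooses a round $x_w$ for each node $w$ to replay. Replayed messages are labeled with their round, which adds only $b$ bits.

\begin{algorithm}[H]
\caption{\textsc{SimulateBlock}}
\begin{algorithmic}
\For{$4Q$ steps}
  \State $(x_w)_{w\in V}\gets\textsc{Countdown}$
  \State $A\gets\{w: x_w<Q,\ x_w\le t_w,\text{ and $w$ broadcasts in round $x_w$ of the block}\}$
  \State run $\textsc{Decay}(A)$, with each $w\in A$ sending the pair $(x_w,\text{ its message of round }x_w)$
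  \State each $v$ that received a pair $(t_v,m)$ records $m$ for round $t_v$ and updates $t_v$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:step}
Suppose all nodes know what they receive in the earlier blocks. Then every message recorded in \textsc{SimulateBlock} is correct. Moreover, conditioned on any past, a step increases the counter of a given most delayed node $v$ with $t_v<Q$ with probability at least $1-\frac1{2D}$.
\end{lemma}

Next is the routine that chooses the rounds. We write $y[i]$ for the $i$th most significant bit of a $b$-bit number $y$. The content of the messages sent here is irrelevant.

\begin{algorithm}[H]
\caption{\textsc{Countdown}}
\begin{algorithmic}
\State $C\gets V$ \Comment{contenders}
\For{$i=1,\dots,b$}
  \State $Z\gets\{u\in C: t_u[i]=0\}$
  \State $Z'\gets\textsc{Decay}(Z)$; \quad $Z''\gets\textsc{Decay}(Z')$ \Comment{signal and echo}
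  \State every node $w$ sets $x_w[i]\gets0$ if $w\in Z'$, and $x_w[i]\gets1$ otherwise
  \State $C\gets Z\cup(C\setminus Z'')$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:countdown}
If $v$ is most delayed and no call in \textsc{Countdown} misses a node of $\Gamma^{(2)}(v)$, then $x_w=t_v$ for all $w\in\Gamma(v)$.
\end{lemma}

Finally, we recall the routine of~\cite{BGI92}.

\begin{algorithm}[H]
\caption{$\textsc{Decay}(A)$}
\begin{algorithmic}
\For{$\lceil\frac{8}{1-p}\ln\frac1\delta\rceil$ sweeps}
  \For{$j=1,\dots,\lceil\log_2\Delta\rceil+1$}
    \State each node of $A$ broadcasts its message independently with probability $2^{-j}$
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:decay}
Conditioned on any past, a call to \textsc{Decay} misses a given node with probability at most $\delta$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:decay} (\textsc{Decay})]
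Only a node $w\notin A$ with $k\ge1$ neighbors in $A$ can be missed. Each sweep has a round $j$ with $\frac14<k2^{-j}\le\frac12$. In that round, exactly one of the $k$ neighbors broadcasts with probability
\[
k2^{-j}(1-2^{-j})^{k-1}\ge k2^{-j}(1-k2^{-j})\ge\tfrac18 .
\]
So the sweeps reach $w$ independently, each with probability at least $(1-p)/8$, and they all fail with probability at most $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:countdown} (\textsc{Countdown})]
We maintain the following invariant: \emph{$v\in C$, and the counter of every contender in $\Gamma^{(2)}(v)$ agrees with $t_v$ on the bits processed so far.} It holds at the start. Consider bit $i$.
\begin{itemize}
\item Suppose $t_v[i]=0$. Then $v\in Z$, so $\Gamma(v)\subseteq Z'$ and $\Gamma^{(2)}(v)\subseteq Z''$. All of $\Gamma(v)$ writes $0$, and the contenders that remain in $\Gamma^{(2)}(v)$ are exactly those in $Z$.
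\item Suppose $t_v[i]=1$. Every contender $u\in\Gamma^{(2)}(v)$ has $t_u\ge t_v$ and the same first $i-1$ bits, so $t_u[i]=1$. Thus $Z$ avoids $\Gamma^{(2)}(v)$, so $Z'$ avoids $\Gamma(v)$, and $v\notin Z''$. All of $\Gamma(v)$ writes $1$, and $v$ remains a contender.
\end{itemize}
In both cases the invariant is preserved and all of $\Gamma(v)$ writes $t_v[i]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step} (\textsc{SimulateBlock})]
As long as all records are correct, a node sends $(t,m)$ only if it broadcasts $m$ in round $t$ of the block. A node $v$ records such a pair only if $t=t_v$, and in that round exactly one of its neighbors broadcasts. So the new record is correct as well.

Now let $v$ be most delayed with $t_v<Q$. A step makes $2b+1$ calls to \textsc{Decay}. By Lemma~\ref{lem:decay}, except with probability $(2b+1)D\delta=\frac1{2D}$, none of them misses a node of $\Gamma^{(2)}(v)$. In that case Lemma~\ref{lem:countdown} gives $x_w=t_v\le t_w$ for all $w\in\Gamma(v)$. Hence $A\cap\Gamma(v)$ consists of the nodes of $\Gamma(v)$ that broadcast in round $t_v$. Since $v$ receives a message in that round, this is a single neighbor of $v$. The last call does not miss $v$, so $v$ gets that neighbor's pair and advances.
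\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on all nodes having completed the earlier blocks. By Lemma~\ref{lem:step}, we may apply Lemma~\ref{lem:delay} with $s=4Q$ and $x=Q$. So a given node fails to complete the current block with probability at most $D^{-Q}$. Summing over the nodes and over the first block that fails, the simulation fails with probability at most $TnD^{-Q}\le n^{-c}$.

There are at most $4(T+Q)$ steps. Each makes $2b+1$ calls of $O(\log\Delta\,\log\frac1\delta)$ rounds. The bound follows because $Q\log\Delta=O(\log n)$, $b=O(\log\log n)$ and $\log\frac1\delta=O(\log\Delta+\log\log\log n)$.
\end{proof}

\subsection{General Protocol Simulation}\label{sec:general}
Without the sets $M_v$, a node cannot recognize an erasure. Following~\cite{CHHZ19}, it therefore waits for a \emph{token} from every neighbor, stating that neighbor's action. We apply Lemma~\ref{lem:delay} to this scheme.

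\begin{proof}[Proof of Theorem~\ref{thm:general}]
In an \emph{exchange with error $\varepsilon$}, each node that has a message broadcasts it with probability $\frac1{2\Delta}$ in each of $\lceil\frac{4\Delta}{1-p}\ln\frac1\varepsilon\rceil$ rounds, and listens otherwise. One round delivers a given message to a given neighbor with probability at least $\frac{1-p}{2\Delta}(1-\frac1{2\Delta})^\Delta\ge\frac{1-p}{4\Delta}$. So this delivery fails in the whole exchange with probability at most $\varepsilon$.

First, nodes draw random names of $\lceil(c+3)\log_2n\rceil$ bits and exchange them with error $n^{-c-3}$, in $O(\Delta\log n)$ rounds. Except with probability $2n^{-c-1}$, the names are distinct and every node knows those of its neighbors. Condition on this.

Treat all of $P$ as one block, with $Q=T$ and all counters starting at $0$. A step consists of two exchanges with error $\frac1{4\Delta D}$. In the first, nodes send their counters, and each $w$ lets $x_w$ be the minimum of $t_w$ and the values it received. In the second, each $w$ with $x_w<T$ sends its name, $x_w$, and its action in round $x_w$, which it knows since $x_w\le t_w$. A node $v$ with $t_v<T$ that holds tokens for round $t_v$ from all its neighbors computes the outcome of that round and increments $t_v$.

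A most delayed node $v$ with $t_v<T$ advances if its counter reaches all its neighbors and their tokens reach it. These are at most $2\Delta$ deliveries, so they all succeed with probability at least $1-\frac1{2D}$. By Lemma~\ref{lem:delay}, all counters equal $T$ after $3T+\lceil(c+2)\log_Dn\rceil$ steps, except with probability $n^{-c-1}$. The total failure probability is at most $3n^{-c-1}\le n^{-c}$. Each step takes $O(\Delta\log\Delta)$ rounds, which gives the bound.
\end{proof}

\section{Conclusion}
The simulation theorem of~\cite{CHHZ19} follows from two short facts: binary countdown reveals the counter of a most delayed node to its neighbors, and delays obey a two-term recurrence. The overhead depends on $n$ only through the number $b$ of bits in a counter. We do not know whether this dependence can be removed to give overhead $\mathrm{poly}(\log\Delta)$. Our argument also does not settle the question from~\cite{CHHZ19} of whether such an overhead is possible for general protocols.

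\end{document}
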